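\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\mall}{m_{\mathrm{all}}}
\newcommand{\mdeph}{m_{\mathrm{deph}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Shuffle algebras and dynamical decoupling}
\author{Claude}
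\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of pulses applied to a $d$-level quantum system determines a character of a shuffle algebra, and it decouples the system from its environment when this character is nearly invariant under a suitable finite group. We construct nearly invariant characters by specializing at alphabets sampled from a holomorphic function. We then show that all interactions of a given strength can be suppressed to accuracy $\eps$ with $d^2\log^{2+o(1)}(1/\eps)$ pulses. In earlier bounds, the exponent of the logarithm grows with $d$. We also prove that the factor $d^2$ is necessary, and that the least number of pulses for dephasing interactions is $d\log^{1+o(1)}(1/\eps)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a quantum system with state space $\C^d$ interacts with its environment through an unknown bounded Hamiltonian. In \emph{dynamical decoupling} \cite{vkl}, one interrupts the evolution by instantaneous unitary pulses, acting on the system alone, so that at a prescribed final time the interaction has had almost no effect. The pulses may not depend on the Hamiltonian, and time only runs forward. In this paper, we study how many pulses are needed to reach accuracy $\eps$. Throughout the introduction, we fix the total time and the bound on the Hamiltonian, and we write $K=\log(1/\eps)$.

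The known constructions cancel the error up to some order $p$ in time. Concatenated decoupling \cite{kl} does this with $d^{2p}$ pulses. For one qubit, Uhrig's sequence \cite{uhrig,yangliu} removes dephasing with about $p$ pulses, and quadratic decoupling \cite{wfl} removes arbitrary interactions with about $p^2$ pulses. For $d=2^q$, nesting Uhrig's sequence $2q$ times gives order $p$ with about $(p+1)^{2q}$ pulses \cite{wangliu,ji}. The error bounds for these sequences \cite{xul} call for $p$ of order $K/\log K$, so the resulting number of pulses is $K^{\Theta(\log d)}$. Recently, Kim and Marvian \cite{km} found sequences of length $O(d^2p)$ that cancel the terms \emph{linear} in the interaction up to order $p$. Without an assumption of weak coupling, it has to our knowledge remained open whether a number of pulses polynomial in both $d$ and $K$ suffices, even for dephasing.

We show that it does: $O(d^2K^2\log^2K)$ pulses suffice in general, and $O(dK\log K)$ suffice for dephasing. The sequences are explicit. For large $K\ge16\log d$, we also prove lower bounds of order $d^2K/\log K$ and $dK/\log K$, respectively. This determines the optimum for dephasing up to a factor $\log^2K$. For general interactions it determines the dependence on $d$, but we do not determine the optimal exponent of $K$, which lies between $1$ and $2$.

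Liu and Tang \cite{liutang} show that the shuffle algebra is universal for infinitesimal characters, just as the algebra $\QSym$ of quasisymmetric functions is universal for characters \cite{abs}, and they use the two properties together. In Section~\ref{sec:prelim}, we directly prove a statement resembling the first and use it to replace all Hamiltonians at once by a single character of a shuffle algebra.

In Section~\ref{sec:twisted}, we turn to the second property, which allows a character to be specialized at an alphabet. We twist this specialization by a symmetry, and we show that the result is nearly invariant whenever the alphabet is sampled from a function that is holomorphic in a wide strip. The estimate is a noncommutative form of the classical one for the trapezoidal rule \cite{tw}, and our choice of function comes from double exponential quadrature \cite{tm}. Exponentially accurate symmetries of rapidly driven systems are familiar from averaging theory \cite{neishtadt} and from prethermalization \cite{ebn}, where they hold after a change of frame that depends on the Hamiltonian. Letting the time steps decay at both ends removes this change of frame. We give up exact cancellation in return for an exponentially small error; Murota, Dai, and Koczor \cite{mdk} recently obtained exponentially small errors at polynomial cost for product formulas, where time is allowed to run backward.

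In Section~\ref{sec:upper}, we iterate this construction along a solvable group and deduce the upper bounds. Finally, in Section~\ref{sec:lower}, we prove the lower bounds, which allow arbitrary unitary pulses.

\section{Preliminaries}\label{sec:prelim}

All vector spaces are complex, and all logarithms are natural. We fix a real number $\Lambda>0$. Products of noncommuting factors are taken with the index increasing from left to right.

\subsection{Pulse sequences}

Let $d\ge2$. A \emph{Hamiltonian of strength $\Lambda$} is a self-adjoint operator $H$ on $\C^d\otimes\cE$ with $\|H\|\le\Lambda$, where the \emph{environment} $\cE$ is any Hilbert space. We identify a $d\times d$ matrix $u$ with $u\otimes1$. We call $H$ \emph{dephasing} if it commutes with every diagonal matrix.

\begin{defn}
A \emph{pulse sequence} of \emph{length} $m$ consists of unitary $d\times d$ matrices $u_1,\dots,u_m$ and positive numbers $t_1,\dots,t_m$ with sum $1$. Its \emph{propagator} for $H$ is
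\begin{equation}\label{eq:propagator}
U=\prod_{j=1}^m u_j\,e^{-it_jH}\,u_j^{-1}.
\end{equation}
The sequence \emph{decouples $H$ within $\eps$} if $\|U-1\otimes B\|\le\eps$ for some bounded operator $B$ on $\cE$.
\end{defn}

Thus $U$ consists of $m$ periods of free evolution and at most $m+1$ pulses, namely $u_1$, $u_m^{-1}$, and the matrices $u_j^{-1}u_{j+1}$. We write $\mall(d,\Lambda,\eps)$ for the least length of a single pulse sequence that decouples every Hamiltonian of strength $\Lambda$ within $\eps$. We define $\mdeph(d,\Lambda,\eps)$ in the same way using only dephasing Hamiltonians.

\subsection{Shuffle algebras}

Let $G$ be a finite group. The \emph{shuffle algebra} $\Sh_G$ is the Hopf algebra with a basis $\{x_w\}$ indexed by the words $w$ with letters in $G$. It is graded by the length $|w|$, its product is the shuffle of words, and its coproduct is deconcatenation. Linear functionals on $\Sh_G$ are therefore multiplied by
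\[
(ff')(x_w)=\sum_{w=vv'}f(x_v)f'(x_{v'}),
\]
and the identity for this product is the counit, which we denote by $\one$. The functionals $f$ for which
\[
\|f\|=\sum_w|f(x_w)|\,\Lambda^{|w|}
\]
is finite form a Banach algebra $\cA$.

For $g\in G$, let $\xi_g$ be the functional that takes the value $1$ on the one-letter word $g$ and $0$ on all other words. It annihilates constants and products of elements of positive degree, so it is an \emph{infinitesimal character}, and $\exp(t\xi_g)$ is a \emph{character} (an algebra map $\Sh_G\to\C$). The universal property in \cite{liutang} comes from the fact that such infinitesimal characters freely generate the dual algebra. The following proposition is similar.

\begin{prop}\label{prop:universal}
Let $(A_g)_{g\in G}$ be operators on a Hilbert space with $\|A_g\|\le\Lambda$. There is a unique continuous unital algebra map $\ev$ on $\cA$ with $\ev(\xi_g)=A_g$, and it satisfies $\|\ev(f)\|\le\|f\|$.
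\end{prop}

\begin{proof}
For $w=g_1\cdots g_n$, the product $\xi_{g_1}\cdots\xi_{g_n}$ is the functional dual to $x_w$. These products span a dense subspace of $\cA$, so we must take $\ev(f)=\sum_wf(x_w)A_{g_1}\cdots A_{g_n}$. This series converges absolutely and has the stated properties.
\end{proof}

The group $G$ permutes the letters by left multiplication. It thereby acts on $\cA$ by isometric algebra automorphisms, with $g\xi_h=\xi_{gh}$. For a subgroup $G'$, let $\Pi_{G'}$ be the average of this action over $G'$. Since $\Pi_{G'}$ is a contraction,
\begin{equation}\label{eq:average}
\|f-\Pi_{G'}f\|\le2\|f-f'\|\qquad\text{whenever $f'$ is $G'$-invariant.}
\end{equation}

\subsection{Schedules}

The counterpart in $\cA$ of a pulse sequence is the following.

\begin{defn}
A \emph{schedule} of length $m$ consists of elements $g_1,\dots,g_m\in G$ and positive numbers $t_1,\dots,t_m$ with sum $1$. Its \emph{character} is $\zeta=\prod_{j=1}^m\exp(t_j\xi_{g_j})$.
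\end{defn}

We call a functional $f$ \emph{stochastic} if $f(x_w)\ge0$ for all $w$ and $\sum_{|w|=n}f(x_w)=1/n!$ for all $n\ge0$. The character of a schedule is stochastic, because replacing every $\xi_g$ by one variable $y$ turns it into $e^y$. Translates and averages of stochastic functionals are stochastic.

For $z\in\C$, define the \emph{dilation} $f_z$ by $f_z(x_w)=z^{|w|}f(x_w)$. Dilation respects products and commutes with the action of $G$. If $f$ is stochastic, then $z\mapsto f_z$ is an entire function with values in $\cA$, and
\begin{equation}\label{eq:dilation}
\|f_z\|=e^{\Lambda|z|},\qquad\|f_z-\one\|=e^{\Lambda|z|}-1.
\end{equation}

\section{Twisted specializations}\label{sec:twisted}

In this section, we show how to add one cyclic symmetry to a stochastic functional. By an \emph{alphabet} we mean a sequence $t=(t_n)_{n\in\Z}$ of complex numbers for which $|t|=\sum_n|t_n|$ is finite. It is a \emph{unit alphabet of size $M$} if it has exactly $M$ nonzero entries, and these are positive with sum $1$.

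\begin{defn}
Let $f$ be stochastic, let $\sigma\in G$, and let $t$ be an alphabet. The \emph{twisted specialization} of $f$ at $t$ is
\[
f[t;\sigma]=\prod_{n\in\Z}\sigma^nf_{t_n}.
\]
\end{defn}

By \eqref{eq:dilation}, this product converges in $\cA$ and has norm at most $e^{\Lambda|t|}$.

\begin{remark}
If $f$ is a character and $\sigma=1$, then $f[t;1]$ is the Hopf map $\Sh_G\to\QSym$ attached to $f$ in \cite[Theorem 4.1]{abs}, followed by evaluation at $t$. For general $\sigma$, the factor that carries the variable $t_n$ is translated by $\sigma^n$.
\end{remark}

\begin{lemma}\label{lem:basic}
Let $f$ and $f'$ be stochastic, and let $\sigma\in G$.
\begin{enumerate}[(i)]
\item If $t'$ is obtained from an alphabet $t$ by setting some entries to zero, then
\[
\|f[t;\sigma]-f[t';\sigma]\|\le e^{\Lambda|t|}-e^{\Lambda|t'|}.
\]
\item If $t$ is a unit alphabet, then $\|f[t;\sigma]-f'[t;\sigma]\|\le e^\Lambda\|f-f'\|$.
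\item If $t$ is a unit alphabet of size $M$ and $f$ is the character of a schedule of length $m$, then $f[t;\sigma]$ is the character of a schedule of length $Mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write each factor as $\one+\sigma^n(f_{t_n}-\one)$ and expand the product. The difference is the sum of the terms that involve at least one deleted entry. By \eqref{eq:dilation}, their norms add up to at most $\prod_ne^{\Lambda|t_n|}-\prod_ne^{\Lambda|t'_n|}$.

For (ii), note that $f-f'$ vanishes on the empty word. Since $0\le t_n\le1$, this gives $\|f_{t_n}-f'_{t_n}\|\le t_n\|f-f'\|$. Now replace the factors one at a time. The $n$th replacement changes the product by at most $e^\Lambda t_n\|f-f'\|$, and the $t_n$ have sum $1$.

For (iii), if $f=\prod_j\exp(s_j\xi_{g_j})$, then $f[t;\sigma]=\prod_n\prod_j\exp(t_ns_j\xi_{\sigma^ng_j})$.
\end{proof}

\subsection{Sampled alphabets}

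For the rest of this section, we fix a subgroup $G'\le G$, an element $\sigma\in G$ that normalizes $G'$, and an integer $k\ge1$ with $\sigma^k\in G'$. We write $\langle G',\sigma\rangle$ for the subgroup generated by $G'$ and $\sigma$.

Applying $\sigma$ to a twisted specialization amounts to shifting the alphabet by one place. If the alphabet is sampled from a holomorphic function, then this shift can be made continuously, and we now show that it has almost no effect.

\begin{prop}\label{prop:sampling}
Let $\tau$ be holomorphic in the strip $|\im z|<a$. Suppose that the series $\sum_{n\in\Z}|\tau(n+z)|$ converges locally uniformly there and is bounded by $R$. Put $t_n=\tau(n)$ and $\rho=e^{-2\pi a/k}$. Then for every $G'$-invariant stochastic $f$, there is a $\langle G',\sigma\rangle$-invariant element $W_0\in\cA$ such that
\[
\|f[t;\sigma]-W_0\|\le e^{R\Lambda}\,\frac{2\rho}{1-\rho}.
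\]
\end{prop}

\begin{proof}
For $|\im z|<a$, define
\[
W(z)=\prod_{n\in\Z}\sigma^nf_{\tau(n+z)}.
\]
The finite partial products are holomorphic, and they converge locally uniformly by Lemma~\ref{lem:basic}(i). Hence $W$ is holomorphic, with $\|W(z)\|\le e^{R\Lambda}$ and $W(0)=f[t;\sigma]$. Because $\sigma$ normalizes $G'$, each factor is $G'$-invariant, and so is $W(z)$. Reindexing the product gives
\begin{equation}\label{eq:shift}
W(z+1)=\sigma^{-1}W(z).
\end{equation}
Since $\sigma^k\in G'$, it follows that $W$ has period $k$.

Therefore $W$ is a holomorphic function of $e^{2\pi iz/k}$ on the annulus with radii $\rho$ and $\rho^{-1}$. Its Laurent expansion and Cauchy's estimates give
\[
W(z)=\sum_{j\in\Z}W_j\,e^{2\pi ijz/k},\qquad\|W_j\|\le e^{R\Lambda}\rho^{|j|}.
\]
The constant term $W_0=\frac1k\int_0^kW(x)\,dx$ is $G'$-invariant, and it is fixed by $\sigma$ because of \eqref{eq:shift}. Setting $z=0$ and summing over $j\ne0$ completes the proof.
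\end{proof}

\subsection{The double exponential construction}

To obtain a short schedule, we need a function $\tau$ that is bounded in a wide strip and decays quickly along the real axis.

\begin{defn}\label{def:alphabet}
Let $L\ge6$, and put $h=6/(kL)$ and $N=\lceil h^{-1}\log(2L)\rceil$. The unit alphabet $t^{k,L}$ has entries
\[
t_n=\frac{e^{-\cosh(hn)}}{c}\quad\text{for }|n|\le N,\qquad\text{where }c=\sum_{|n|\le N}e^{-\cosh(hn)},
\]
and $t_n=0$ for $|n|>N$.
\end{defn}

Since $L\ge6$, the size of this alphabet is
\begin{equation}\label{eq:size}
2N+1\le\tfrac13kL\log(2L)+3\le kL\log L.
\end{equation}

\begin{thm}\label{thm:cyclic}
If $f$ is stochastic and $G'$-invariant, then $f[t^{k,L};\sigma]$ is within $13e^{15\Lambda-L}$ of a $\langle G',\sigma\rangle$-invariant element of $\cA$.
\end{thm}

\begin{proof}
We have $h\le1$ and $hN\ge1$. At least $1/h$ integers satisfy $|hn|\le1$, so
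\[
c\ge\frac{e^{-\cosh1}}{h}\ge\frac1{5h}.
\]

Let $\tau(z)=c^{-1}e^{-\cosh(hz)}$ and $a=\pi/(3h)$. If $x$ and $y$ are real and $|y|<a$, then
\[
|\tau(x+iy)|=c^{-1}e^{-\cosh(hx)\cos(hy)}\le c^{-1}e^{-\frac12\cosh(hx)}\le5h\,e^{-1/2}e^{-h^2x^2/4}.
\]
The sum of a Gaussian over a translate of $\Z$ is at most its maximum plus its integral. Hence $\sum_n|\tau(n+z)|$ converges locally uniformly in the strip, and
\[
\sum_n|\tau(n+z)|\le5e^{-1/2}\bigl(h+2\sqrt\pi\bigr)\le15.
\]
Moreover, $2\pi a/k=\pi^2L/9\ge L$. Let $s$ be the infinite alphabet $s_n=\tau(n)$. By Proposition~\ref{prop:sampling}, $f[s;\sigma]$ is within $3e^{15\Lambda-L}$ of an invariant element.

It remains to remove the entries of $s$ with $|n|>N$. Since $\sinh x\ge1$ for $x\ge1$, their sum is
\[
\eta\le\frac2{ch}\int_{hN}^\infty e^{-\cosh x}\,dx\le10e^{-\cosh(hN)}\le10e^{-L}<1.
\]
By Lemma~\ref{lem:basic}(i) and convexity of the exponential,
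\[
\|f[s;\sigma]-f[t^{k,L};\sigma]\|\le e^\Lambda(e^{\Lambda\eta}-1)\le\eta e^{2\Lambda}\le10e^{2\Lambda-L}.
\]
Adding the two estimates proves the theorem.
\end{proof}

\section{Nearly invariant schedules and decoupling}\label{sec:upper}

We now apply Theorem~\ref{thm:cyclic} repeatedly. Each application multiplies the length by the order of a cyclic group and by one further factor $L\log L$. It is therefore best to use a few large cyclic groups, whereas nested Uhrig sequences use many groups of order two.

\begin{thm}\label{thm:solvable}
Suppose that $1=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_r=G$, where each quotient $G_j/G_{j-1}$ is cyclic. For every $L\ge6$, there is a schedule of length at most $|G|(L\log L)^r$ whose character $\zeta$ satisfies
\[
\|\zeta-\Pi_G\zeta\|\le26(2^r-1)\,e^{(14+r)\Lambda-L}.
\]
\end{thm}

\begin{proof}
Let $k_j=|G_j/G_{j-1}|$, and choose $\sigma_j\in G_j$ whose image generates this quotient. Starting from $\zeta^{(0)}=\exp(\xi_1)$, define
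\[
\zeta^{(j)}=\zeta^{(j-1)}[t^{k_j,L};\sigma_j].
\]
By Lemma~\ref{lem:basic}(iii) and \eqref{eq:size}, $\zeta^{(j)}$ is the character of a schedule of length at most $|G_j|(L\log L)^j$.

Let $\delta_j=\|\zeta^{(j)}-\Pi_{G_j}\zeta^{(j)}\|$, so that $\delta_0=0$. The functional $f=\Pi_{G_{j-1}}\zeta^{(j-1)}$ is stochastic and $G_{j-1}$-invariant. By Lemma~\ref{lem:basic}(ii), $\zeta^{(j)}$ is within $e^\Lambda\delta_{j-1}$ of $f[t^{k_j,L};\sigma_j]$. By Theorem~\ref{thm:cyclic}, the latter is within $13e^{15\Lambda-L}$ of a $G_j$-invariant element. Thus \eqref{eq:average} gives
\[
\delta_j\le2e^\Lambda\delta_{j-1}+26e^{15\Lambda-L}.
\]
It follows by induction that $\delta_j\le26(2^j-1)e^{(14+j)\Lambda-L}$, and we take $\zeta=\zeta^{(r)}$.
\end{proof}

\subsection{The clock and shift construction}

Let $(e_j)_{j\in\Z/d}$ be the standard basis of $\C^d$. The \emph{shift} and \emph{clock} matrices are given by
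\[
Xe_j=e_{j+1},\qquad Ze_j=e^{2\pi ij/d}e_j.
\]
They commute up to a scalar, and they generate the algebra of all $d\times d$ matrices. Hence an operator on $\C^d\otimes\cE$ that commutes with both has the form $1\otimes B$. We can now prove our main result.

\begin{thm}\label{thm:main}
Let $d\ge2$, $\Lambda>0$, and $0<\eps\le1$, and put $L=16\Lambda+\log(1/\eps)+6$. Then
\[
\mall(d,\Lambda,\eps)\le(dL\log L)^2\qquad\text{and}\qquad\mdeph(d,\Lambda,\eps)\le dL\log L.
\]
\end{thm}

\begin{proof}
For the first bound, let $G=(\Z/d)^2$ and $u_{(a,b)}=X^aZ^b$. Theorem~\ref{thm:solvable} with $r=2$ gives a schedule $(g_j,t_j)$ of length at most $(dL\log L)^2$ whose character satisfies
\[
\|\zeta-\Pi_G\zeta\|\le78e^{-6}\eps\le\eps.
\]
Consider the pulse sequence $(u_{g_j},t_j)$. Given a Hamiltonian $H$ of strength $\Lambda$, apply Proposition~\ref{prop:universal} to the operators $A_g=-iu_gHu_g^{-1}$. Then $\ev(\zeta)$ is the propagator $U$ of \eqref{eq:propagator}, so
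\[
\|U-\ev(\Pi_G\zeta)\|\le\eps.
\]
Since $u_gu_h$ is a scalar multiple of $u_{gh}$, we have $A_{gh}=u_gA_hu_g^{-1}$. The uniqueness in Proposition~\ref{prop:universal} now shows that $\ev(gf)=u_g\ev(f)u_g^{-1}$ for all $f\in\cA$. Thus $\ev(\Pi_G\zeta)$ commutes with $X$ and $Z$, and so it has the form $1\otimes B$.

For the second bound, take $G=\Z/d$, $u_a=X^a$, and $r=1$. The same argument shows that $U$ is within $\eps$ of $\ev(\Pi_G\zeta)$, which commutes with $X$. If $H$ is dephasing, then every $A_g$ commutes with $Z$, and hence so does every value of $\ev$. Again $\ev(\Pi_G\zeta)$ has the required form.
\end{proof}

\begin{example}
The sequences in Theorem~\ref{thm:main} can be written down directly. Let $t=t^{d,L}$ and $N$ be as in Definition~\ref{def:alphabet}. The propagators for dephasing and for general Hamiltonians are, respectively,
\[
\prod_{a=-N}^NX^ae^{-it_aH}X^{-a}\qquad\text{and}\qquad\prod_{a=-N}^N\prod_{b=-N}^NX^aZ^b\,e^{-it_at_bH}\,Z^{-b}X^{-a}.
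\]
\end{example}

\begin{example}
Let $P$ be a unitary operator with $P^k=1$ on any Hilbert space. Taking $G=\Z/k$ and $u_a=P^a$ in the proof above gives a sequence of length at most $kL\log L$ whose propagator is within $\eps$ of an operator commuting with $P$. Thus a single repeated pulse suppresses the transitions among all of its eigenspaces, with an error that decays almost exponentially in the number of pulses.
\end{example}

\begin{remark}
These sequences have some limitations. We do not claim that they cancel any Taylor coefficients exactly, and their first and last periods have length $O(\eps)$, so it is essential that pulses be instantaneous. When $d=2^q$, the clock matrix is a product of one-qubit phase gates, but the shift matrix is addition of $1$ modulo $2^q$, which is entangling for $q\ge2$. If only Pauli pulses are allowed, then Theorem~\ref{thm:solvable} requires $r=2q$ and does not improve on nested Uhrig sequences. There is also no improvement when $d=2$.
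\end{remark}

\section{Lower bounds}\label{sec:lower}

It is known that cancelling all interactions to first order requires length at least $d^2$ \cite{wrjb}. In this section, we localize this obstruction in time, showing that every period of free evolution in an accurate sequence must be short.

Fix a pulse sequence $(u_j,t_j)$ of length $m$. Divide $[0,1]$ into consecutive intervals $I_1,\dots,I_m$ with $|I_j|=t_j$, and put $u(s)=u_j$ for $s\in I_j$.

\subsection{First-order conditions}

\begin{lemma}\label{lem:first}
Suppose that the sequence decouples every Hamiltonian of strength $1$ within $\eps$, where $0<\eps\le1/4$. Then for every traceless Hermitian matrix $V$ with $\|V\|\le1$ and every real $\omega$ with $|\omega|\le1/2$,
\[
\Bigl\|\int_0^1e^{-i\omega s}\,u(s)Vu(s)^{-1}\,ds\Bigr\|\le4\sqrt\eps.
\]
If the hypothesis is assumed only for dephasing Hamiltonians, then the conclusion holds for diagonal $V$.
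\end{lemma}

\begin{proof}
Denote the integral by $J$. Take $\cE=\C^2$ and $\lambda=\sqrt\eps$, and let
\[
H=\begin{pmatrix}0&\lambda V\\ \lambda V&\omega\end{pmatrix},
\]
written in blocks of size $d$. Then $\|H\|\le1$, and $H$ is dephasing if $V$ is diagonal. The propagator is $U(1)$, where $U(0)=1$ and $U'(s)=-iU(s)\,u(s)Hu(s)^{-1}$. Applying Duhamel's formula twice to the off-diagonal part of $H$ shows that the lower left block of $U(1)$ is within $\lambda^2/2$ of $-i\lambda J$.

By hypothesis, this block is also within $\eps$ of a scalar matrix. Hence $J$ is within $(\eps+\lambda^2/2)/\lambda\le2\sqrt\eps$ of a scalar. Since $\tr J=0$, this scalar has absolute value at most $2\sqrt\eps$, and the result follows.
\end{proof}

We will integrate these conditions against a nonnegative weight that has only low frequencies but is concentrated on a short interval.

\begin{lemma}\label{lem:weight}
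Let $p$ be an odd positive integer, let $I\subseteq[0,1]$ be an interval of positive length, and put $\ell=p|I|$. There is a nonnegative finite sum $F(s)=\sum_\omega c_\omega e^{-i\omega s}$, with $|\omega|\le1/2$ and $\sum_\omega|c_\omega|\le(15p)^{2p}$, such that
\[
p\int_IF\ge\frac25\min(1,\ell)\qquad\text{and}\qquad p\int_{[0,1]\setminus I}F\le4\min(1,\ell^{-1}).
\]
\end{lemma}

\begin{proof}
Let $s_0$ be the midpoint of $I$, put $\beta=1/(4p)$, and define
\[
y(s)=\frac{\sin(\beta(s-s_0))}{\sin\beta},\qquad F(s)=\left(\frac{T_p(y(s))}{p\,y(s)}\right)^2,
\]
where $T_p$ is the Chebyshev polynomial. Since $p$ is odd, $F$ is a polynomial in $y$ of degree less than $2p$, so its frequencies are at most $2p\beta=1/2$ in absolute value. The absolute values of the coefficients of $T_p$ add up to at most $3^p$, by the three-term recurrence. Those of $y$ add up to $1/\sin\beta\le5p$. This proves the bound on $\sum|c_\omega|$.

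For $s\in[0,1]$, we have $|y|\le1$ and $|s-s_0|\le|y|\le2|s-s_0|$. Writing $y=\sin\theta$ with $|\theta|\le\pi/2$, we get $F=\bigl(\sin(p\theta)/(p\sin\theta)\bigr)^2$. Therefore
\[
F(s)\le\min\bigl(1,\ p^{-2}(s-s_0)^{-2}\bigr),
\]
and integrating gives the second inequality. If $|s-s_0|\le1/(2p)$, then $|y|\le1/p$ and $|p\theta|\le\pi/2$, so $F(s)\ge4/\pi^2>2/5$. This gives the first inequality.
\end{proof}

\subsection{The number of pulses}

\begin{thm}\label{thm:lower}
Suppose that the sequence decouples within $\eps>0$ either every Hamiltonian of strength $1$, in which case we put $D=d^2$, or every dephasing Hamiltonian of strength $1$, in which case we put $D=d$. If $p$ is an odd positive integer with
\begin{equation}\label{eq:p}
40p(15p)^{2p}D^2\sqrt\eps\le1,
\end{equation}
then $m\ge Dp/27$.
\end{thm}

\begin{proof}
Note that \eqref{eq:p} implies $\eps\le1/4$. Let $I=I_j$ be a longest interval, so that $|I|\ge1/m$. We first find a function $\kappa\colon[0,1]\to[0,1]$ that equals $1$ on $I$ and satisfies
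\begin{equation}\label{eq:overlap}
\Bigl|\int_0^1\Bigl(\kappa(s)-\frac1D\Bigr)e^{-i\omega s}\,ds\Bigr|\le4D\sqrt\eps\qquad\text{for }|\omega|\le1/2.
\end{equation}

In the dephasing case, let $\kappa(s)=|\langle u_je_0,u(s)e_0\rangle|^2$. We obtain \eqref{eq:overlap} by applying Lemma~\ref{lem:first} to $V=e_0e_0^*-1/d$ and taking the expectation of the integral in the unit vector $u_je_0$.

In the general case, let $\kappa(s)=d^{-2}|\tr(u_j^{-1}u(s))|^2$. Choose a basis $(V_b)$ of the traceless Hermitian matrices that is orthonormal for the trace form; in particular, $\|V_b\|\le1$. Conjugation by a unitary matrix $v$ has trace $|\tr v|^2-1$ on this space, so
\[
\kappa(s)-\frac1{d^2}=\frac1{d^2}\sum_b\tr\bigl(u_jV_bu_j^{-1}\,u(s)V_bu(s)^{-1}\bigr).
\]
By Lemma~\ref{lem:first}, the integral of each trace against $e^{-i\omega s}$ has absolute value at most $4d\sqrt\eps$. There are $d^2-1$ terms, so \eqref{eq:overlap} holds again.

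Now let $F$ and $\ell$ be as in Lemma~\ref{lem:weight}. By \eqref{eq:overlap} and \eqref{eq:p},
\[
p\int_0^1\Bigl(\kappa-\frac1D\Bigr)F\le4pD\sqrt\eps\,(15p)^{2p}\le\frac1{10D}.
\]
The function $\kappa-1/D$ is at least $1/2$ on $I$ and at least $-1/D$ elsewhere. It follows that
\[
\frac15\min(1,\ell)\le\frac4D\min(1,\ell^{-1})+\frac1{10D}.
\]
If $\ell\le1$, this gives $\ell\le21/D$. If $\ell>1$, then since $D\ge2$, it gives $\frac3{20}\le\frac4{D\ell}$. In either case $p/m\le\ell\le27/D$, as claimed.
\end{proof}

Combining the results of the last two sections, we obtain the bounds stated in the introduction.

\begin{cor}
Fix $\Lambda\ge1$, and write $K=\log(1/\eps)$. There are positive constants $c$, $C$, and $K_0$, depending only on $\Lambda$, such that for all $d\ge2$ and $K\ge\max(K_0,16\log d)$,
\begin{align*}
\frac{c\,dK}{\log K}&\le\mdeph(d,\Lambda,\eps)\le C\,dK\log K,\\
\frac{c\,d^2K}{\log K}&\le\mall(d,\Lambda,\eps)\le C\,d^2K^2\log^2K.
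\end{align*}
The upper bounds hold for all $K\ge K_0$.
\end{cor}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}. For the lower bounds, the assumption $K\ge16\log d$ gives $D^2\le d^4\le e^{K/4}$. Hence \eqref{eq:p} holds as soon as $40p(15p)^{2p}\le e^{K/4}$. For large $K$, this is true of some odd integer $p\ge K/(10\log K)$, and we apply Theorem~\ref{thm:lower}.
\end{proof}

\end{document}
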